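\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Why a biconnected RAAG does not split over $\ZZ$]{Why a biconnected right-angled Artin group does not split over $\ZZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Clay's theorem that a right-angled Artin
  group on at least three generators splits over $\ZZ$ exactly when
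  its defining graph is not biconnected.  The point is that at most
  one generator can fix an edge of the Bass--Serre tree.  The same
  argument yields Clay's JSJ--decomposition.
\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a finite simplicial graph with vertex set $\Gamma^0$.
Its right-angled Artin group (RAAG) is
\[
  A(\Gamma) = \la \, \Gamma^0 \mid vw = wv \text{ for all adjacent }
  v,w \in \Gamma^0 \, \ra .
\]
We call the vertices of $\Gamma$ \emph{generators} when viewing them
as elements of this group.  The abelianization map
$\pi \colon A(\Gamma) \to \ZZ^{\Gamma^0}$ sends them to the standard
basis.  For an induced subgraph $\Delta \subseteq \Gamma$ we regard
$A(\Delta)$ as a subgroup of $A(\Gamma)$; killing the remaining
generators gives a left inverse to the natural map.

A group \emph{splits} over a subgroup $C$ if it is an amalgam
$A \ast_C B$ with $C$ proper in both factors, or an HNN-extension
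$A \ast_C$.  It \emph{splits over $\ZZ$} if $C$ can be taken infinite
cyclic.  Write $\Gamma - v$ for the subgraph induced on
$\Gamma^0 - \{v\}$.  A graph $\Gamma$ with at least two vertices is
\emph{biconnected} if $\Gamma$ and all of the graphs $\Gamma - v$ are
connected.

\begin{remark}\label{rem:easy}
  Suppose $\Gamma$ has at least three vertices and is not biconnected.
  Then some $\Gamma - v$ is disconnected.  (If $\Gamma$ itself is
  disconnected, pick two vertices in different components and let $v$
  be any third vertex.)  So $\Gamma$ is the union of two induced
  subgraphs $\Gamma_1$ and $\Gamma_2$ that meet only in $v$ and that
  each have another vertex.  Comparing presentations gives
  $A(\Gamma) = A(\Gamma_1) \ast_{\la v \ra} A(\Gamma_2)$, a splitting
  over $\ZZ$.
\end{remark}

Clay proved the converse.  Our purpose is to give a simpler proof,
which we do in Section~\ref{sec:split}.

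\begin{alphatheorem}[Clay \cite{Clay}]\label{thmA}
  Let $\Gamma$ be a finite simplicial graph with at least three
  vertices.  The group $A(\Gamma)$ has no splitting over $\ZZ$ if and
  only if $\Gamma$ is biconnected.
\end{alphatheorem}

Clay's argument treats graphs with a Hamiltonian cycle first and then
covers $\Gamma$ by such graphs.  Jones, Mangioni and Sartori extended
it to all Artin groups~\cite{JMS}.  The simplest earlier proofs we know
are those of Groves and Hull~\cite{GH}, who allow abelian edge groups,
and of Hull~\cite{Hull}, who allows arbitrary ones.  In both, the main
case is that of an action on a tree in which every generator has a
fixed point, and it is settled in three steps.  Helly's theorem
provides two generators with disjoint fixed subtrees.  A lemma shows
that adjacent generators have intersecting fixed subtrees.  Finally,
paths in $\Gamma$ are transferred to paths in the tree, to show that
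the generators fixing a suitable edge separate $\Gamma$.  There are
also approaches through the Bieri--Neumann--Strebel
invariant~\cite{Zaremsky} and through coarse separation~\cite{BGT},
which use more machinery and apply to finite index subgroups as well.

Our proof of Theorem~\ref{thmA} needs none of these three steps.  In
the tree of a splitting over $\ZZ$, all edge stabilizers have the same
cyclic image under $\pi$, so at most one generator fixes any edge at
all.  The fixed subtrees of the other generators are therefore single
points, and commutation forces these points to coincide.

The ingredients have precedents.  Lemma~\ref{lem:elliptic} is
\cite[Corollary~3.4]{Clay}, and its proof is a shortened form of the
axis argument used there and in \cite[Lemma~1.2]{GH}.  Counting
generators in the abelianization appears in Zaremsky's
work~\cite[Section~1.2]{Zaremsky}, where it is used to choose a
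character.  Passing an invariant object along a chain of commuting
elements is a familiar device, see \cite{AAS}; Clay does this with the
fixed points of three-generator subgroups, and Hull with axes.  What we
add is the use of the count to shrink the fixed subtrees of the
generators themselves to points (Lemma~\ref{lem:point}).

For connected $\Gamma$, Clay also built a graph of groups
$\calJ(\Gamma)$ from the maximal biconnected subgraphs of $\Gamma$.  In
Section~\ref{sec:jsj} we recall the construction and deduce his second
theorem from the same two lemmas.

\begin{alphatheorem}[Clay \cite{Clay}]\label{thmB}
  Let $\Gamma$ be a connected finite simplicial graph with at least
  three vertices.  The graph of groups $\calJ(\Gamma)$ is a
  JSJ--decomposition of $A(\Gamma)$ over cyclic subgroups.
\end{alphatheorem}

\section{Cyclic splittings of RAAGs}\label{sec:split}

After recalling some facts about trees, we show first that the
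generators have fixed points, and then that they have one in common.

\subsection*{Actions on trees}
Trees are simplicial, actions have no inversions, and the trivial group
counts as cyclic.  We use two basic facts from Serre's
book~\cite[\S I.4, \S I.5 and \S I.6.4]{Serre}.

First, a group that splits over $C$ acts on a tree, the Bass--Serre
tree, with no global fixed point and with every edge stabilizer
conjugate to $C$.

Second, an element $g$ acting on a tree $T$ is of one of two types.
Either it is \emph{elliptic}, meaning that its fixed points form a
non-empty subtree $T_g$, or it is \emph{hyperbolic}, meaning that there
is a unique line $T_g$ that it preserves and translates non-trivially.
In both cases $hT_g = T_{hgh^{-1}}$.  Hence, as in
\cite[Lemma~1.1]{CV},
\begin{equation}\label{eq:commute}
  \text{every element that commutes with $g$ preserves $T_g$.}
\end{equation}

\subsection*{Fixed points of generators}

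\begin{lemma}\label{lem:elliptic}
  If $A(\Gamma)$ acts on a tree $T$ with cyclic edge stabilizers, then
  every generator of valence at least two in $\Gamma$ is elliptic.
\end{lemma}

\begin{proof}
  Suppose $u$ is hyperbolic and has distinct neighbors $v$ and $w$.  By
  \eqref{eq:commute}, the group $H = \la u,v,w \ra$ preserves the line
  $T_u$.  It acts there by translations, since no reflection commutes
  with $u$.  This gives a homomorphism $H \to \ZZ$ whose kernel fixes
  an edge and so is cyclic.  Thus $H$ is generated by two elements,
  which is impossible as $\pi(H) \cong \ZZ^3$.
\end{proof}

\begin{lemma}\label{lem:point}
  Suppose $A(\Gamma)$ acts on a tree $T$ with every edge stabilizer
  conjugate to one cyclic group $C$.  If $\Delta \subseteq \Gamma$ is a
  biconnected induced subgraph whose vertices are all elliptic, then
  $A(\Delta)$ fixes a point.
\end{lemma}

\begin{proof}
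  An element that fixes an edge is sent by $\pi$ into the cyclic group
  $\pi(C)$, which contains at most one standard basis vector.  So we
  can choose $v \in \Delta^0$ such that no generator $u$ in
  $\Delta - v$ fixes an edge.  For each such $u$, the subtree $T_u$ is
  a single point, and by \eqref{eq:commute} the neighbors of $u$ fix
  this point.  As $\Delta - v$ is connected, these points are all the
  same.  As $v$ has a neighbor in $\Delta - v$, it fixes this point
  too.
\end{proof}

\subsection*{Proof of Theorem~\ref{thmA}}
One direction is Remark~\ref{rem:easy}.  For the other, let $\Gamma$ be
biconnected with at least three vertices.  Every vertex has valence at
least two: it has a neighbor $v$, and it has another in the connected
graph $\Gamma - v$.  If $A(\Gamma)$ splits over $\ZZ$, then every
generator is elliptic in the Bass--Serre tree by
Lemma~\ref{lem:elliptic}.  Lemma~\ref{lem:point} with $\Delta = \Gamma$
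now gives a global fixed point, a contradiction. \qed

\begin{remark}\label{rem:rank}
  The proof depends only on the rank of $\pi(C)$.  Suppose $\Gamma$ has
  at least $k+2$ vertices and stays connected after deleting any set of
  at most $k$ of them.  Then $A(\Gamma)$ does not split over any
  subgroup $C$ for which $\pi(C)$ has rank at most $k$.  Indeed, each
  generator has at least $k+1$ neighbors.  If it were hyperbolic, then
  together with $k+1$ of them it would generate a group $H$ that
  translates a line, so $\pi(H) \cong \ZZ^{k+2}$ would have rank at
  most $k+1$.  Thus all generators are elliptic.  At most $k$ of them
  fix an edge.  The others span a connected graph and so share their
  unique fixed point, and each exceptional generator commutes with one
  of the others and so fixes that point too.  This statement can also
  be deduced from \cite[Corollary~2]{Hull}.
\end{remark}

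\section{JSJ--decompositions of RAAGs}\label{sec:jsj}

Throughout this section $\Gamma$ is connected and has at least three
vertices.

\subsection*{JSJ--trees and Clay's decomposition}
Like Clay, we use the definition of Guirardel and Levitt~\cite{GL}.  Let
$\calA$ be the class of cyclic subgroups of $A(\Gamma)$.  An
\emph{$\calA$--tree} is a tree on which $A(\Gamma)$ acts with edge
stabilizers in $\calA$.  A subgroup is \emph{elliptic} in such a tree if
it fixes a point.

\begin{definition}\label{def:jsj}
  An $\calA$--tree is \emph{universally elliptic} if each of its edge
  stabilizers is elliptic in all $\calA$--trees.  It is a
  \emph{JSJ--tree} if, in addition, each of its vertex stabilizers is
  elliptic in all universally elliptic $\calA$--trees.  A graph of
  groups whose Bass--Serre tree is a JSJ--tree is a
  \emph{JSJ--decomposition}.
\end{definition}

A \emph{block} of $\Gamma$ is a maximal biconnected induced subgraph,
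and a \emph{cut vertex} is a vertex $v$ with $\Gamma - v$ disconnected.
Each edge of $\Gamma$ lies in exactly one block, and the vertices lying
in more than one block are the cut vertices.  Joining each cut vertex
to the blocks that contain it produces a tree $B_\Gamma$
\cite[\S 3.1]{Diestel}.  A block is \emph{hanging} if it contains a
vertex $w$ of valence one in $\Gamma$.  It is then a single edge joining
$w$ to a cut vertex.

Make $B_\Gamma$ into a graph of groups by placing $A(\Delta)$ at each
block $\Delta$, and $\la v \ra$ at each cut vertex $v$ and on the edges
incident to it.  Comparing presentations shows that the fundamental
group is $A(\Gamma)$.  Clay's decomposition $\calJ(\Gamma)$ results from
two modifications, neither of which changes the fundamental group.
\begin{enumerate}
\item At each hanging block, with cut vertex $v$ and valence one vertex
  $w$, write $\la v,w \ra \cong \ZZ^2$ as an HNN-extension of
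  $\la v \ra$ with stable letter $w$.  The vertex group becomes
  $\la v \ra$, and a loop with edge group $\la v \ra$ is attached.
\item At each cut vertex of valence two in $B_\Gamma$, collapse one of
  the two incident edges.  The merged vertex keeps the group at the
  block end of that edge.
\end{enumerate}
All edge groups of $\calJ(\Gamma)$ are infinite cyclic.  Each vertex
group is either $\la v \ra$ for a cut vertex $v$, or $A(\Delta)$ for a
non-hanging block $\Delta$.

\subsection*{Proof of Theorem~\ref{thmB}}
Edge stabilizers lie in vertex stabilizers, so both conditions of
Definition~\ref{def:jsj} follow from the next lemma, which is
\cite[Lemma~3.3]{Clay}.  An $\calA$--tree may have many orbits of
edges.  To reduce to one orbit we use a further standard fact: a
finitely generated group acting on a tree either fixes a point or
contains a hyperbolic element \cite[\S I.6.5]{Serre}.

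\begin{lemma}\label{lem:vertex groups}
  The vertex groups of $\calJ(\Gamma)$ are elliptic in every
  $\calA$--tree $T$.
\end{lemma}

\begin{proof}
  A cut vertex has valence at least two, so it is elliptic by
  Lemma~\ref{lem:elliptic}.

  Let $\Delta$ be a non-hanging block, and suppose that $A(\Delta)$
  fixes no point of $T$.  Choose a hyperbolic element $g \in A(\Delta)$
  and an edge $e$ of $T_g$.  Collapse every edge of $T$ outside the
  $A(\Gamma)$--orbit of $e$.  The result is an $\calA$--tree $T'$ whose
  edge stabilizers are all conjugate to that of $e$.  The edges $g^n e$
  survive, so the image of $T_g$ is a line that $g$ translates
  non-trivially.  Hence $g$ is hyperbolic in $T'$.  But every vertex of
  $\Delta$ has valence at least two in $\Gamma$, so
  Lemmas~\ref{lem:elliptic} and~\ref{lem:point} show that $A(\Delta)$
  fixes a point of $T'$.  This is a contradiction.
\end{proof}

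\begin{thebibliography}{10}

\bibitem{AAS}
James W. Anderson, Javier Aramayona, and Kenneth J. Shackleton, \emph{A
  simple criterion for non-relative hyperbolicity and one-endedness of
  groups}, arXiv:math/0504271, 2005.

\bibitem{BGT}
Oussama Bensaid, Anthony Genevois, and Romain Tessera, \emph{Virtual
  splittings of right-angled Artin groups}, arXiv:2603.29008, 2026.

\bibitem{Clay}
Matt Clay, \emph{When does a right-angled Artin group split over
  $\ZZ$?}, Internat. J. Algebra Comput. \textbf{24} (2014), 815--825,
  arXiv:1403.1842.

\bibitem{CV}
Marc Culler and Karen Vogtmann, \emph{A group-theoretic criterion for
  property FA}, Proc. Amer. Math. Soc. \textbf{124} (1996), no.~3,
  677--683.

\bibitem{Diestel}
Reinhard Diestel, \emph{Graph theory}, fifth ed., Graduate Texts in
  Mathematics, vol. 173, Springer, Berlin, 2017.

\bibitem{GH}
Daniel Groves and Michael Hull, \emph{Abelian splittings of
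  right-angled Artin groups}, Hyperbolic geometry and geometric group
  theory, Adv. Stud. Pure Math., vol.~73, Math. Soc. Japan, Tokyo,
  2017, arXiv:1502.00129.

\bibitem{GL}
Vincent Guirardel and Gilbert Levitt, \emph{JSJ decompositions of
  groups}, Ast\'erisque \textbf{395} (2017), arXiv:1602.05139.

\bibitem{Hull}
Michael Hull, \emph{Splittings of right-angled Artin groups},
  arXiv:2103.09214, 2021.

\bibitem{JMS}
Oli Jones, Giorgio Mangioni, and Giovanni Sartori, \emph{JSJ splittings
  for all Artin groups}, arXiv:2506.17157, 2025.

\bibitem{Serre}
Jean-Pierre Serre, \emph{Trees}, Springer Monographs in Mathematics,
  Springer-Verlag, Berlin, 2003.

\bibitem{Zaremsky}
Matthew C.~B. Zaremsky, \emph{Commensurability invariance for abelian
  splittings of right-angled Artin groups, braid groups and loop braid
  groups}, Algebr. Geom. Topol. \textbf{19} (2019), no.~3, 1247--1264.
  Section numbers refer to arXiv:1705.07470.

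\end{thebibliography}

\end{document}
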